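# Stable vector vortex solitons and polarization bistability in a model of vertical-cavity lasers with frequency-selective feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings with radial, spiral and hyperbolic polarization form spontaneously in vertical-cavity surface-emitting lasers with frequency-selective feedback. Their interpretation as solitons has lacked a stability theory. We supply one for the saturable laser model with a Lorentzian filter and spin-flip polarization coupling, in the homogeneous plane. On an open set of parameters, with strong saturation and a large linewidth enhancement factor, vector vortex solitons exist and are exponentially stable against all small perturbations, up to symmetries. They coexist with a stable non-lasing state and, for suitable filters, with stable linearly polarized vortex solitons. We determine both edges of the stability window to leading order.

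## 1 Introduction

This paper is concerned with the stability of *vector vortex solitons*, self-localized rings of light whose direction of linear polarization winds around a dark centre. A spatial soliton is a mode of the waveguide that it induces. For a ring this self-consistency is fragile, and a uniformly polarized vortex in a saturable self-focusing medium breaks into fragments [1]. Combining opposite charges in two components weakens the instability [2]. Desyatnikov et al. found numerically that it disappears at strong saturation [3].

Lasers offer the possibility that such rings become attractors. For a *vertical-cavity surface-emitting laser (VCSEL)* with frequency-selective feedback, Paulau et al. obtained stable scalar vortex solitons numerically [4, 5]. Vector vortices were predicted among the low-order modes of a free-running VCSEL [6]. Self-localized ones were computed for a laser with saturable absorption and spin-orbit coupling [7].

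Experiments on VCSELs with feedback revealed vector vortex beams that coexist with the non-lasing state and with linearly polarized vortices [8, 9]. Ackemann, Guillet, Pulham and Oppo [9] interpreted these beams as solitons. They pointed out that no theory demonstrated their stability in this system, and we know of none since.

The main contribution here is a proof of existence, nonlinear stability and coexistence of these states (Sec. 3.2). The model is that of Refs. [4, 5] with the polarization coupling of Ref. [10]. No defect, trap or truncation to a few modes is used. The theorem holds in an asymptotic regime which is not claimed to contain the experimental parameters (Sec. 4.4).

Sec. 2 shows how the filter turns neutral oscillations into damped ones. The mechanism is that of washout-filter control [11]. Sec. 3 analyses the conservative limit. Stability of the vector ring in that limit is the finding of Ref. [3], but we need exact multiplicities and signs and therefore derive them. Sec. 4 treats the modes that the filter leaves undamped. The only numerical input is tabulated values of Bessel functions.

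## 2 Mechanism of stabilization in lasers with frequency-selective feedback

The cavity field $E$ and the feedback field $F$ are $\mathbb C^2$-valued functions on the plane. They obey

$$
\begin{aligned}
\partial_tE&=i\Delta E-\kappa E+(\eta-i)\mu\,(N+n\Sigma)E+F,\\
\partial_tF&=-(\lambda+i\omega_f)F+\lambda\sigma E .
\end{aligned}\tag{1}
$$

Here $\kappa$ is the cavity loss, $\eta=1/\alpha$ is the inverse linewidth enhancement factor, and $\eta\mu$ is the unsaturated gain. The filter has strength $\sigma$, width $\lambda$ and centre $\omega_f$. The helicity matrix is $\Sigma=iR$, where $R$ is the rotation by $90^\circ$.

The carrier density $N$ and spin imbalance $n$ follow the Stokes parameters $S_0=|E|^2$ and $S_3=E^\dagger\Sigma E$ adiabatically:

$$
N(1+S_0)+nS_3=1,\qquad n(1+\delta S_0)+\delta NS_3=0. \tag{2}
$$

The parameter $\delta$ is the ratio of the carrier decay rate to the spin decay rate. For uniform linear polarization, (1) is Eq. (1) of Ref. [5], up to complex conjugation and notation.

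Consider $E=e^{-i\omega t}u$, and put $\Theta=(\omega-\omega_f)/\lambda$. Then $F=\sigma E/(1-i\Theta)$, and $u$ must be a zero of

$$
\mathcal G(E)=i(\Delta+\Omega)E+(\eta-i)\mu(N+n\Sigma)E-\eta gE . \tag{3}
$$

The real numbers $\Omega$ and $g$ are related to the laser parameters by

$$
\kappa=\frac{\sigma}{1+\Theta^2}+\eta g,\qquad 
\omega_f=\Omega-\frac{\sigma\Theta}{1+\Theta^2}-\lambda\Theta . \tag{4}
$$

We regard $\mathbb C^2$ as a real space, write $\mathsf J$ for multiplication by $i$, and set $(e,e')=\operatorname{Re}\int e^\dagger e'$. Spectra refer to the complexification. With $\mathcal L=D\mathcal G(u)$, the linearization of (1) in the rotating frame is

$$
\mathcal M(e,f)=\big(\mathcal Le-\sigma(1-\Theta\mathsf J)^{-1}e+f,\ \ \lambda\sigma e-\lambda(1-\Theta\mathsf J)f\big).
$$

Eliminating $f$ gives the eigenvalue problem

$$
\mathcal Le=\Lambda Te,\qquad T=1+\sigma(1-\Theta\mathsf J)^{-1}(\Lambda+\lambda-\lambda\Theta\mathsf J)^{-1}. \tag{5}
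$$

At the filter peak, $\Theta=0$, the factor $\Lambda T$ is the scalar

$$
h(\Lambda)=\Lambda+\frac{\sigma\Lambda}{\Lambda+\lambda}.
$$

Only eigenvalues of $\mathcal L$ in $\mathcal B=h(\{\operatorname{Re}\Lambda\ge0\})$ can therefore fail to be damped.

**Lemma 1.**

(a) The set $\mathcal B\setminus\{0\}$ lies in the open right half-plane.

(b) A non-real $\nu$ with $0<\operatorname{Re}\nu<\sigma<|\nu|^2/\operatorname{Re}\nu$ lies outside $\mathcal B$ if $\lambda$ is small.

(c) Let $\Theta=0$ and $\mathcal L=\mathsf J(\Delta+1-\mu)+\mathcal V$, where $\mathcal V$ is a bounded, exponentially decaying matrix function. Suppose that $\mathcal L$ has no eigenvalue in $\mathcal B\setminus\{0\}$. Then, for every $\rho>0$, both $(h(\Lambda)-\mathcal L)^{-1}$ and $(\Lambda-\mathcal M)^{-1}$ are uniformly bounded in $L^2$ on $\operatorname{Re}\Lambda\ge0$, $|\Lambda|\ge\rho$.

*Proof.* For $\operatorname{Re}\Lambda\ge0$ we have $\operatorname{Re}h\ge\sigma|\Lambda|^2/(|\Lambda|+\lambda)^2$, which gives (a).

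As $\lambda\to0$, the two roots of $h(\Lambda)=\nu$ are $\nu-\sigma+O(\lambda)$ and $\lambda\nu/(\sigma-\nu)+O(\lambda^2)$. Both have negative real part under the condition in (b).

For (c), note that $\operatorname{Re}h$ is bounded away from zero on the set considered. As $\mathcal V$ is relatively compact, the spectrum of $\mathcal L$ in the right half-plane consists of eigenvalues. It thus suffices to consider large $|h|$. There the free resolvent has norm at most $1/\operatorname{Re}h$, and the Born series converges uniformly by Agmon's estimate [12],

$$
\big\|(1+r)^{-1}(-\Delta-z)^{-1}(1+r)^{-1}\big\|\le C|z|^{-1/2},\qquad |z|\ge1,\quad z\notin[0,\infty).
$$

Finally, $(\Lambda-\mathcal M)(e,f)=(e',f')$ is equivalent to $(h-\mathcal L)e=e'+f'/(\Lambda+\lambda)$ and $f=(\lambda\sigma e+f')/(\Lambda+\lambda)$. ∎

## 3 Vector vortex solitons

### 3.1 Which states are considered?

In polar coordinates we take $u=U(r)\hat u(\theta)$, with

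$$
\hat u=\big(\cos(\theta+\theta_0),\ \pm\sin(\theta+\theta_0)\big)
\qquad\text{or}\qquad
\hat u=e^{\pm i\theta}(\cos\theta_0,\sin\theta_0).
$$

The first expression gives the *vector vortices*. They are radial, spiral or azimuthal for the upper sign and hyperbolic for the lower sign. The second gives the *linearly polarized vortices*. All have $S_3=0$, so they share the profile equation

$$
-U''-\frac{U'}r+\frac U{r^2}+\frac{(1+i\eta)\mu U}{1+|U|^2}=(\Omega+i\eta g)U. \tag{6}
$$

Given $\eta$ and $\Omega$, the unknowns are $U$ and $g$.

Eq. (1) is invariant under independent rotations and reflections of space and of polarization. It is therefore enough to treat $\hat u=(\cos\theta,\sin\theta)$ and $\hat u=e^{i\theta}(1,0)$.

### 3.2 Principal result

Let $\mathcal O$ be the orbit of a state under translations, phase shifts and polarization rotations. We call the state *stable* if every solution starting at a small distance $d$ from $\mathcal O$ converges, in the rotating frame, to a point of $\mathcal O$ with error at most $Cde^{-ct}$. Distances of $(E,F)$ are measured in $H^2\times L^2$. No symmetry is imposed on the perturbation.

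**Theorem.** *Fix a sufficiently large $\mu$, arbitrary $\sigma,\lambda>0$, and then a sufficiently small $\delta>0$. For $\Omega=1$ and small $\eta>0$, Eq. (6) has a nonzero, exponentially localized solution. Put $\Theta=\xi\eta$ and define $\kappa,\omega_f$ by (4). Let*

$$
\xi_*=\frac{\sigma+\lambda}{2\sigma}\min(\gamma_1,\gamma_2),
$$

*where the numbers $\gamma_1,\gamma_2$ are given by (14) and are positive. For fixed $\xi$ and sufficiently small $\eta>0$, the following hold.*

1. *If $0<\xi<\xi_*$, all the vector vortex solitons and the non-lasing state are stable. The feedback is passive ($\sigma<\kappa$), and the free-running laser is below threshold ($\eta\mu<\kappa$).*
2. *If in addition $(\sigma,\lambda)$ lies in a nonempty open set $\mathcal F_\mu$, the linearly polarized vortex solitons are stable as well.*
3. *These conclusions persist under small independent changes of all seven parameters of (1) and (2).*
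4. *If $\xi<0$ or $\xi>\xi_*$, both kinds of vortex soliton are linearly unstable.*

In the rest of Sec. 3 we set $\eta=0$ and $\Omega=1$.

### 3.3 The strongly saturated ring

Let $j=3.8317\ldots$ be the first positive zero of $J_1$. Put $L=\log\mu$, $\varepsilon=\mu^{-1/2}$ and $U=\sqrt{\mu L}\,y$. Eq. (6) becomes

$$
y''+\frac{y'}r-\frac y{r^2}+y=Vy,\qquad V=\frac{\mu}{1+U^2}=\frac1{\varepsilon^2+Ly^2}. \tag{7}
$$

The symbol $o(1)$ will refer to $\mu\to\infty$ with all auxiliary radii fixed.

**Lemma 2.** For large $\mu$, Eq. (7) has a positive, exponentially decaying solution with $y(0)=0$ and the following properties.

(a) $y\ge\frac32J_1$ on $(0,j)$.

(b) $y-C_\mu J_1\to0$ in $C^2_{\rm loc}(0,j)$, where $\frac32\le C_\mu\le5$.

(c) For $r_0<j$ close to $j$ and $\mu$ large, we have $y'<0$ and $y\le\beta|y'|$ on $[r_0,\infty)$. Here $\beta$ is a fixed multiple of $j-r_0$.

*Proof.* We shoot from the origin. On $(0,j)$ write $y=cJ_1$, with $c(0)=s\in[\frac32,4]$. Then

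$$
(rJ_1^2c')'=rVyJ_1 .
$$

Hence $c$ increases, which gives (a). The bounds $Vy\le1/(sLJ_1)$, $Vy\le1/(2\varepsilon\sqrt L)$ and $J_1\le r/2$ yield

$$
0\le rJ_1^2c'\le\min\Big\{\frac{r^2}{2sL},\ \frac{r^3}{12\varepsilon\sqrt L}\Big\}.
$$

Using the second bound for $r<\varepsilon$ and the first for $r>\varepsilon$, we obtain

$$
s\le C_\mu:=c(1)\le s+1/s+o(1).
$$

Moreover, $c'$ and $V$ are $O(1/L)$ on compact subsets of $(0,j)$. This gives (b), uniformly in $s$.

To select $s$, define

$$
\ell(y)=L^{-1}\log(1+\mu Ly^2),\qquad \mathcal E=r^2\big(y'^2+y^2-\ell(y)\big)-y^2 .
$$

Then $\mathcal E'=2r(y^2-\ell)$. The ratio $\ell/y^2$ decreases in $y$, and $\ell\to1$ for fixed $y>0$. So, while $0<y\le\frac12$,

$$
2y^2\le\ell\le2,\qquad -4r\le\mathcal E'<0,\qquad y'^2\ge\mathcal E/r^2+\ell-y^2 . \tag{8}
$$

Fix $r_*<j$ close to $j$. There $y'<0$, $y=O(j-r_*)$, and

$$
\mathcal E(r_*)=j^2\big(C_\mu^2J_1'(j)^2-1\big)+O(j-r_*)+o(1),\qquad J_1'(j)^2=0.162\ldots
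$$

Let $I_-$ be the set of $s$ for which $\mathcal E$ is negative at some $r\ge r_*$ before $y$ or $y'$ vanishes. Let $I_+$ be the set for which $y$ reaches zero with $y'<0$ from $r_*$ onward. Both are relatively open. They are disjoint, because $\mathcal E$ decreases and is nonnegative at a zero of $y$.

For $s=\frac32$ we have $C_\mu\le\frac{13}6+o(1)$, so $s\in I_-$. For $s=4$ we have $\mathcal E(r_*)>j^2$. By (8), $|y'|$ then stays above a fixed constant over a fixed distance, unless $y$ vanishes first. Thus $4\in I_+$ if $r_*$ is close enough to $j$.

By connectedness, some $s$ lies in neither set. For this $s$, (8) gives $y'\le-\sqrt{\ell-y^2}\le-y<0$ for all $r\ge r_*$. This proves the decay. For $r\ge r_0$ it also bounds $y/|y'|$ by the value of $(\ell/y^2-1)^{-1/2}$ at $r_0$, which proves (c). ∎

### 3.4 The self-induced waveguide

At $\eta=0$ the linearization is $\mathcal L=-\mathsf J\mathcal H$, where

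$$
\mathcal H=-\Delta+V-1-Z\,\hat u\otimes\hat u-Y\,\Sigma\hat u\otimes\Sigma\hat u,
$$

$$
Z=\frac{2V|U|^2}{1+|U|^2},\qquad Y=\frac{2\delta V|U|^2}{1+\delta|U|^2}.
$$

The tensor products are real orthogonal projections at each point.

Let $\langle\cdot,\cdot\rangle$ be the product of $L^2(r\,dr)$. Define

$$
H_m=-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}+V-1,\qquad B_k=H_{k+1}\oplus H_{k-1}.
$$

For a pair $v=(a,b)$ put $p=(a+b)/\sqrt2$ and $q=(a-b)/\sqrt2$, and define $A_k$ by

$$
\langle A_kv,v\rangle=\langle B_kv,v\rangle-\langle Zp,p\rangle .
$$

The essential spectra of these operators begin at $\mu-1$.

For large $\mu$ the waveguide becomes a disc of radius $j$ with a movable wall. To make this precise, let

$$
Q_m(a)=\int_0^j\big[a'^2+(m^2r^{-2}-1)a^2\big]\,r\,dr .
$$

Values at $j$ are taken from the left.

**Lemma 3.** Let $\mu\to\infty$ along a sequence, with $\|v_\mu\|=1$ and $\langle A_kv_\mu,v_\mu\rangle$ bounded above. A subsequence converges in $L^2$ to a pair $(a,b)$ that vanishes for $r>j$, satisfies $a(j)=b(j)$, and obeys

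$$
Q_{k+1}(a)+Q_{k-1}(b)+2a(j)^2\le\liminf\langle A_kv_\mu,v_\mu\rangle. \tag{9}
$$

The same holds for $H_m$, with limiting form $Q_m(a)$ and boundary condition $a(j)=0$.

*Proof.* By density we may estimate on real functions of bounded support. We split the integral defining the form at $r_0$.

*Outer part.* Differentiating (7) gives

$$
(-\partial_r^2-r^{-1}\partial_r+V-Z-1)y'=2y/r^3-2y'/r^2 .
$$

Factor $y'$ out of $p$ and $y$ out of $q$, and integrate by parts. By Lemma 2(c), the outer part is at least

$$
D-r_0\frac{y''(r_0)}{y'(r_0)}\,p(r_0)^2+\frac{r_0}\beta\, q(r_0)^2-C_k\int_{r_0}^\infty(p^2+q^2)\,r\,dr,
$$

where $C_k$ depends only on $k$ and

$$
D=\int_{r_0}^\infty\Big[y'^2\big((p/y')'\big)^2+y^2\big((q/y)'\big)^2\Big]r\,dr .
$$

For small $\beta$, both weights $w=ry^2$ and $w=ry'^2$ satisfy $\int_t^\infty w\,dr\le2\beta w(t)$ when $t\ge r_0$. For the first weight, use $y(r)\le y(t)e^{-(r-t)/\beta}$. For the second, multiply (7) by $ry$ to obtain

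$$
\int_t^\infty ry'^2dr\le t\,y(t)|y'(t)|+\int_t^\infty ry^2dr\le\beta\,t\,y'(t)^2+\beta^2\int_t^\infty ry'^2dr .
$$

Integration by parts and the Cauchy–Schwarz inequality now give

$$
\int_{r_0}^\infty(p^2+q^2)\,r\,dr\le4\beta r_0\big(p(r_0)^2+q(r_0)^2\big)+16\beta^2D. \tag{10}
$$

Since $-jJ_1''(j)/J_1'(j)=1$, Lemma 2(b) shows that, for large $\mu$, the outer part is at least

$$
\tfrac12D+(1-O(\beta))\,p(r_0)^2+\beta^{-1}q(r_0)^2 . \tag{11}
$$

*Inner part.* As $Z\le2V$, we have $V(a^2+b^2)-Zp^2\ge-2V|ab|$. Fix $r_1\le1$. On $[r_1,r_0]$, $V$ tends to zero uniformly. On $(0,1]$, Lemma 2(a) gives $y\ge0.66\,r$, so $r^2V\le5/(2L)$. For $k\ne1$ the centrifugal terms therefore absorb $2V|ab|$ on $(0,r_1)$.

For $k=1$ the component $b$ has no centrifugal term. On $(0,r_1)$ we use instead

$$
2V|ab|\le\frac{2a^2}{r^2}+\frac12r^2V^2b^2,\qquad 
b(r)^2\le2b(r_1)^2+2\log\frac1r\int_0^{r_1}b'(t)^2\,t\,dt .
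$$

Bounding $V$ by $\mu$ below $r=\varepsilon/L$ and by $5/(2Lr^2)$ above, we find

$$
\int_0^1r^3V^2dr=O(1/L),\qquad \int_0^1r^3V^2\log\frac1r\,dr\le\frac{25}{32}+o(1).
$$

Thus at least one fifth of the gradient and centrifugal terms on $(0,r_1)$ survives, at the cost of $O(1/L)\,b(r_1)^2$. This cost is controlled by the $H^1$ norm on $(r_1,r_0)$.

*Conclusion.* The inner gradient and centrifugal terms and the expression (11) are bounded for large $\mu$, with bounds independent of $r_0$. Rellich's theorem and (10) give strong $L^2$ convergence to a pair supported in $[0,j]$. Now discard the nonnegative terms on $(0,r_1)$ and use weak lower semicontinuity on $(r_1,r_0)$. Then let $r_1\to0$ and $r_0\to j$. The last term of (11) forces $q(j)=0$, so $p(j)^2=2a(j)^2$ and (9) follows.

For $H_m$, only the estimate for $q$ and the inequality $V\ge0$ are needed. ∎

We call $(A,\phi)$ a *VK pair*, after Vakhitov and Kolokolov [13], if $A$ has strictly positive essential spectrum, $A>0$ on $\phi^\perp$, and $\langle A\phi,\phi\rangle<0$. Such an $A$ is invertible, since otherwise it would be nonpositive on a plane. Splitting off the direction $A^{-1}\phi$, which is $A$-orthogonal to $\phi^\perp$, gives

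$$
\langle A^{-1}\phi,\phi\rangle<0,\qquad 
\langle Az,z\rangle\ge\frac{\langle z,\phi\rangle^2}{\langle A^{-1}\phi,\phi\rangle}\quad\text{for all real }z. \tag{12}
$$

**Lemma 4.** For large $\mu$:

(a) $H_1\ge0$, with kernel spanned by $U$, and $H_m\ge11$ for $m\ge2$. The operator $H_0$ has a simple eigenvalue in $(-9,-8)$, and the rest of its spectrum lies above $11$.

(b) $A_k>0$ for all $k\ge3$.

(c) $(H_1-Z,U)$ and $(A_2,\phi)$, with $\phi=(0,U)$, are VK pairs.

(d) $A_1$ has exactly one negative eigenvalue. Its kernel is spanned by $v_0=(U'-U/r,\ U'+U/r)$.

(e) With $\mathsf S=\operatorname{diag}(1,-1)$, the second min–max values of $A_1-10\,\mathsf S$ and $A_1-100B_1^{-1}$ are positive.

*Proof.* (a) The claim on $H_1$ follows from $H_1U=0$ and $U>0$. The low eigenvalues and eigenfunctions of $H_m$ converge to those of $Q_m$ with Dirichlet condition. Lemma 3 gives compactness and the lower bounds. Test functions in $C_c^\infty(0,j)$, which are dense even for $m=0$, give the upper bounds.

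The limiting eigenvalues are $j_{m,n}^2/j^2-1$, where $j_{m,n}$ are the Bessel zeros. **In this lemma and its application, numerical spectral bounds are quoted in units of $j^{-2}$, and the coefficient $100$ in units of $j^{-4}$.** In these units the relevant limits are

$$
j_{0,1}^2-j^2=-8.89\ldots,\qquad j_{2,1}^2-j^2=11.69\ldots,\qquad j_{0,2}^2-j^2=15.78\ldots
$$

Since $H_m$ increases with $m$, this proves (a).

For the other parts, Lemma 3 shows that it suffices to prove strict positivity of the limiting forms. A failure along a sequence would produce a nonzero limit on which the form is nonpositive.

(b) For $m\ge2$, subtracting a multiple of $J_m$ gives

$$
Q_m(a)\ge d_m\,a(j)^2,\qquad d_m=jJ_m'(j)/J_m(j),
$$

with equality only for multiples of $J_m$. The Bessel recurrence gives $d_2=-2$. Also $d_3,d_4>0$, because $J_3$ and $J_4$ increase on $(0,4.2)$. For $k=3$, the left side of (9) is therefore at least $d_4a(j)^2$ and is positive definite. Since $A_k$ increases with $k\ge3$, (b) follows.

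(c) On $(0,j)$, the function $rJ_0=(rJ_1)'$ is orthogonal to $J_1$. The differential operator of $Q_1$ maps it to $2J_1$, and $Q_1(rJ_0)=(jJ_0(j))^2$. Subtracting a multiple of $rJ_0$ shows that

$$
Q_1(b)\ge b(j)^2\qquad\text{for } b\perp J_1,
$$

with equality only for such multiples. The limiting forms for $k=0$ with $q=0$, and for $k=2$, are thus positive under the required constraints. Negativity in the directions $U$ and $\phi$ follows from $Z>0$.

(d) For $k=1$, the two conditions $a(j)=0$ and $b\perp J_0(j_{0,1}r/j)$ make the limiting form positive. Hence the third min–max value of $A_1$ is positive. The first is negative, since $A_1\le B_1$. Translation invariance gives $A_1v_0=0$.

(e) Impose the single condition $a(j)=0$, which leaves two Dirichlet forms. For $A_1-10\,\mathsf S$, positivity follows from $11.69>10>8.9$. For the other operator, let $\Pi$ project onto the negative eigenvector of $B_1$. In the stated units, (a) gives

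$$
-100B_1^{-1}\ge\tfrac{100}9\Pi-\tfrac{100}{11}(1-\Pi).
$$

The projection converges in norm, and $\frac{100}9>8.9$, $\frac{100}{11}<11.69$. ∎

### 3.5 Azimuthal perturbations

**Lemma 5.** Let $\delta=0$ and let $\mu$ be large. For the vector vortex, all eigenvalues of $\mathcal L$ are imaginary. For the linearly polarized vortex, the open right half-plane contains at most one pair $\nu_*,\bar\nu_*$, and $\nu_*$ is not real.

*Proof.* We decompose by the azimuthal index $k$.

*The sector $k=0$.* For both states it splits into an amplitude block along $\hat u$ and a polarization block along $R\hat u$. Each has the form

$$
\nu v=Bw,\qquad \nu w=-Av. \tag{13}
$$

The pairs $(A,B)$ are $(H_1-Z,H_1)$ and $(H_1,H_1-Y)$, respectively. At $\delta=0$ the second block is skew-adjoint. In the first, $\nu\ne0$ implies $0\ne v\perp\ker B$, so $\langle Av,v\rangle>0$. The identity

$$
-\nu^2\langle v,Av\rangle=\langle BAv,Av\rangle\ge0
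$$

then shows that $\nu$ is imaginary.

*Vector vortex, $k\ge2$.* Expand the real and imaginary parts of the perturbation in the fields

$$
a\,\big(\cos(k+1)\theta,\ \sin(k+1)\theta\big)+b\,\big(\cos(k-1)\theta,\ -\sin(k-1)\theta\big)
$$

and their rotated copies. Each $k\ge1$ gives two copies of (13) with $(A,B)=(A_k,B_k)$. For $k\ge2$, Lemma 4(b,c) allows us to repeat the preceding argument.

*Linearly polarized vortex, $k\ge2$.* The orthogonal polarization evolves under the skew-adjoint operator $-\mathsf J(-\Delta+V-1)$. In the parallel polarization, the perturbation $ae^{i(k+1)\theta}+\bar be^{-i(k-1)\theta}$ gives, for each $k\ge1$,

$$
A_kv=t\,\mathsf Sv,\qquad \nu=-it,
$$

together with the conjugate problem. The form of $A_k$ vanishes on the span of all eigenvectors with $\operatorname{Im}t>0$. There are thus none for $k\ge3$, and at most one for $k=2$.

Suppose that for $k=2$ this $t$ were purely imaginary. Let $v_\perp$ be the part of $v$ orthogonal to $\phi$, with corresponding component $p_\perp$. Pair the equation with $v$ and with $v_\perp$, and take real parts. Since $\mathsf S\phi=-\phi$,

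$$
\langle B_2v_\perp,v_\perp\rangle=\langle Zp,p\rangle=\operatorname{Re}\langle Zp,p_\perp\rangle .
$$

The Cauchy–Schwarz inequality gives $\langle A_2v_\perp,v_\perp\rangle\le0$. Hence $v_\perp=0$, then $p=0$, and so $v=0$. Thus $\nu_*$ is not real.

*Both states, $k=1$.* The problems are $A_1v=t\mathsf Kv$. For the vector vortex $\mathsf K=B_1^{-1}$ and $t=-\nu^2$. For the linearly polarized vortex $\mathsf K=\mathsf S$ and $t=i\nu$. We follow the eigenvalue curves of $A_1-t\mathsf K$ for real $t$, as in graphical Krein signature theory [14].

Direct calculation gives $B_1(rU,rU)=-2v_0$ and $A_1(rU,-rU)=-2\mathsf Sv_0$. With $P=\langle U,U\rangle$, it follows that

$$
\langle B_1^{-1}v_0,v_0\rangle=P,\qquad \langle\mathsf Sv_0,v_0\rangle=0,\qquad\langle A_1^{-1}\mathsf Sv_0,\mathsf Sv_0\rangle=P .
$$

The zero eigenvalue therefore becomes negative for small $t>0$, at first order in one problem and second order in the other. By Lemma 4(e), the second eigenvalue is positive at a larger $t$. An analytic eigenvalue branch must reach zero from below at some $t_1>0$. Its eigenvector satisfies

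$$
A_1v_1=t_1\mathsf Kv_1,\qquad\langle\mathsf Kv_1,v_1\rangle\le0 .
$$

Let $v$ be an eigenvector with $t\ne0,t_1$. It is orthogonal to $v_1$ in both forms. If $\langle A_1v,v\rangle\le0$, then $A_1\le0$ on the plane spanned by $v$ and $v_1$. As $A_1$ has only one negative eigenvalue, this plane contains a nonzero vector of $\ker A_1$. That is impossible, because $\mathsf K$ is injective and $t,t_1\ne0$. Hence $t\langle\mathsf Kv,v\rangle=\langle A_1v,v\rangle>0$, and $t$ is real.

For $\mathsf K=B_1^{-1}$ we must also exclude $t<0$. In that case $\mathsf K\le0$ on the same plane. This is impossible, since $\mathsf K$ is injective and has only one negative direction. ∎

Define $\mathcal F_\mu$ as the set of $(\sigma,\lambda)$ for which $\nu_*\notin\mathcal B$, with no restriction if $\nu_*$ is absent. This set is open. By Lemma 1(b), it contains $\sigma=|\nu_*|$ with small $\lambda$.

### 3.6 Influence of spin relaxation

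The symmetries give four zero modes of $\mathcal L$:

$$
e_1=\mathsf Ju,\qquad e_2=Ru,\qquad e_3=\partial_{x_1}u,\qquad e_4=\partial_{x_2}u .
$$

For small $\delta>0$, $(H_1-Y,U)$ is a VK pair. The equations $\mathcal Lw_l=e_l$ are solved by

$$
w_1=-\hat u\,(H_1-Z)^{-1}U,\qquad w_2=\Sigma\hat u\,(H_1-Y)^{-1}U,\qquad w_{3,4}=-\tfrac12x_{1,2}\,\mathsf Ju .
$$

Put $M_l=(\mathsf Je_l,w_l)$. By (12) and integration by parts,

$$
M_1<0,\qquad M_2<0,\qquad M_3=M_4=\tfrac14(u,u)>0 .
$$

**Lemma 6.** For small $\delta>0$, these four chains span the generalized kernel of $\mathcal L$. For the vector vortex, $\mathcal L$ has no eigenvalue in $\mathcal B\setminus\{0\}$. The same holds for the linearly polarized vortex if $(\sigma,\lambda)\in\mathcal F_\mu$.

*Proof.* At $\delta=0$, zero is an isolated eigenvalue. The nonzero pairings in (12) and Sec. 3.5 end each Jordan chain at length two. The sectors $k=0$ and $k=1$ thus contribute algebraic multiplicity four each. For $\delta>0$ the four chains above exhaust these eight dimensions. All remaining zero modes at $\delta=0$ lie in the sector $k=2$.

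For the vector vortex, they correspond to two copies of the simple zero eigenvalue of $B_2A_2$. Its right and left eigenvectors are $A_2^{-1}\phi$ and $\phi$. Spin relaxation subtracts $\langle Yq,q\rangle$ from the form of $B_2$. The eigenvalue remains real and moves to

$$
-\nu^2=-\frac{\langle YU,U\rangle}{2\langle A_2^{-1}\phi,\phi\rangle}+O(\delta^2)>0 .
$$

For the linearly polarized vortex, $A_2$ is invertible. The remaining zero modes are the complex multiples of $Ue^{-i\theta}(0,1)$. They move to

$$
\nu=\pm i\langle YU,U\rangle/(2P)+O(\delta^2).
$$

The pair is invariant under $\nu\mapsto-\bar\nu$, so it is exactly imaginary.

In both cases the spectrum in a small fixed disc about zero stays imaginary, and so meets $\mathcal B$ only at zero. On the rest of $\mathcal B$, Lemmas 1 and 5 bound the resolvent uniformly at $\delta=0$. This bound survives the bounded $O(\delta)$ perturbation. ∎

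## 4 Stable operation of the vortex solitons

### 4.1 Solitons with gain saturation

Solve (6) for $U$ and $\eta g$ in the space of profiles with $Ue^{i\theta}\in H^2$. Fix the phase by requiring $\operatorname{Im}U$ to be orthogonal to the real profile.

At $\eta=0$, the real part of the linearized equation is the invertible operator $H_1-Z$. The imaginary part is $H_1$, whose cokernel is supplied by the unknown $\eta g$. The implicit function theorem gives a solution that is smooth in $(\eta,\Omega)$ near $(0,1)$, and also in $\mu$. It decays exponentially because $\mu>\Omega$. Multiplying (6) by $\bar U$ shows that $g$ is the mean of $V=\mu/(1+|U|^2)$ with weight $|U|^2$.

The effect of gain saturation will be measured by two numbers, evaluated at $\eta=0$:

$$
\begin{aligned}
\gamma_1&=1+\frac2P\big\langle(V-g)U,\ (H_1-Z)^{-1}U\big\rangle,\\
\gamma_2&=1+\frac2P\big\langle(V-g)U,\ (H_1-Y)^{-1}U\big\rangle .
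\end{aligned}\tag{14}
$$

Since $\partial_\Omega U=(H_1-Z)^{-1}U$ and $(H_1-Z)U=-ZU$, we have $\gamma_1=\partial_\Omega g$.

**Lemma 7.** $\gamma_1>0$ and $\gamma_2\ge1-O(\delta)$.

*Proof.* Put $A=H_1-Z$ and $M=\langle A^{-1}U,U\rangle<0$. Also put

$$
K=(1-g)P=\int_0^\infty(U'^2+U^2/r^2)\,r\,dr>0.
$$

Dilation of (7) gives $A(rU')=-2(V-1)U$. Integration by parts gives

$$
\langle rU',U\rangle=-P,\qquad\langle A(rU'),U\rangle=2K,\qquad\langle A(rU'),rU'\rangle=0 .
$$

Hence $\gamma_1=2(P^2+KM)/P^2$. Apply (12) to $z=U-rU'$:

$$
4P^2/M\le\langle Az,z\rangle=-\langle ZU,U\rangle-4K<-4K .
$$

As $M<0$, this says $P^2+KM>0$.

For $\gamma_2$, note that $VU^2=\mu-V$, so $Y=2\delta(\mu-V)+O(\delta^2)$. Put $\psi=(V-g)U$, which is orthogonal to $U$. Write $(H_1-Y)^{-1}U=cU+z$ with $z\perp U$. Projecting onto $U$ and $U^\perp$ gives

$$
c=-\frac{1+O(\delta)}{2\delta(\mu-g)},\qquad z=\frac{H_1^{-1}\psi}{\mu-g}+O(\delta).
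$$

Therefore

$$
\gamma_2=1+\frac{2\langle\psi,H_1^{-1}\psi\rangle}{(\mu-g)P}+O(\delta),
$$

and the middle term is nonnegative. ∎

### 4.2 The stability window

Now fix $\delta$, put $\Theta=\xi\eta$, and set $\tau=1+\sigma/\lambda$ and $\gamma_3=\gamma_4=0$.

**Lemma 8.** For either vortex and small $\eta$, the spectrum of $\mathcal M$ in a small fixed disc about zero consists of the four symmetry zeros and

$$
\Lambda_l=\eta\,\frac{(e_l,e_l)}{\lambda\tau^2M_l}\,\big[(\sigma+\lambda)\gamma_l-2\sigma\xi\big]+o(\eta),\qquad l=1,\dots,4. \tag{15}
$$

If none of the brackets vanishes, zero is semisimple of multiplicity four.

*Proof.* Let $e_l$ denote the exact symmetry modes at the given $\eta$. They span $\ker\mathcal L$, since its dimension cannot increase under a small perturbation.

They also satisfy $(\mathsf Je_l,e_{l'})=0$. For the pair $1,2$ this follows from the antisymmetry of $R$, and for $3,4$ from integration by parts. For mixed pairs it follows from parity under $\mathbf x\mapsto-\mathbf x$.

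For $\Lambda\ne0$, write $e=\sum c_le_l+\Lambda z$ with $z\perp\ker\mathcal L$. Eq. (5) becomes

$$
(\mathcal L-\Lambda T)z=T\sum c_le_l,\qquad 
T=\tau+\frac{2\sigma}\lambda\Theta\mathsf J-\frac\sigma{\lambda^2}\Lambda+O(|\Lambda|^2+\eta^2). \tag{16}
$$

At $\Lambda=0$, (16) is exactly the equation for a generalized eigenvector of $\mathcal M$.

At $\eta=0$, the vectors $\mathsf Je_l$ span the cokernel of $\mathcal L$. The part of (16) orthogonal to them is therefore uniquely solvable for small $\eta$ and $\Lambda$. Modulo the kernel, its solution is

$$
z=\tau\sum c_lw_l+O(|\Lambda|+\eta)|c| .
$$

Now pair (16) with $\mathsf Je_l$ and use $\mathcal L^*\mathsf Je_l=O(\eta)$. This gives $\mathsf D(\Lambda)c=0$, where $\mathsf D$ is analytic in $\Lambda$ and

$$
\mathsf D_{ll'}=\tau(\mathsf Je_l,\mathcal Lw_{l'})-\frac{2\sigma}\lambda\Theta\,(e_l,e_{l'})-\tau^2\Lambda\,(\mathsf Je_l,w_{l'})+O(|\Lambda|^2+\eta^2).
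$$

Parity, the pointwise orthogonality of $u$ and $\Sigma u$, and angular integration show that the last two matrices are diagonal.

To evaluate the first matrix, use the exact balance laws

$$
\begin{aligned}
(E,\mathcal G(E))&=\eta\int\big[(\mu N-g)S_0+\mu nS_3\big],\\
(\Sigma E,\mathcal G(E))&=\eta\int\big[(\mu N-g)S_3+\mu nS_0\big].
\end{aligned}
$$

Their linearizations at $u$ are

$$
(u,\mathcal Le)=\eta\big((2V-2g-Z)u,e\big),\qquad 
(\Sigma u,\mathcal Le)=\eta\big((2V-2g-Y)\Sigma u,e\big).
$$

We have $\mathsf Je_1=-u$ and $\mathsf Je_2=\Sigma u$. Also $\langle XU,(H_1-X)^{-1}U\rangle=-P$ for $X=Z$ and $X=Y$. To first order, the block $l,l'\le2$ is thus diagonal with entries $\eta\gamma_l(e_l,e_l)$.

The mixed entries vanish by parity. The translation block vanishes to first order, because the Galilean identity $\mathcal L(-\frac12x_{1,2}\mathsf Ju)=e_{3,4}$ holds for every $\eta$. Hence

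$$
\mathsf D=\operatorname{diag}\Big[\eta\Big(\tau\gamma_l-\frac{2\sigma\xi}\lambda\Big)(e_l,e_l)-\tau^2M_l\Lambda\Big]+O(|\Lambda|^2+\eta^2).
$$

As no $M_l$ vanishes, all small roots of $\det\mathsf D$ are $O(\eta)$. Rescaling $\Lambda$ by $\eta$ and applying Hurwitz's theorem gives (15). If no bracket vanishes, $\mathsf D(0)$ is invertible, which excludes generalized zero modes. ∎

### 4.3 Proof of the theorem

If $\xi<0$, then $\Lambda_3$ and $\Lambda_4$ have positive real parts. If $\xi>\xi_*$, then $\Lambda_1$ or $\Lambda_2$ does. This proves statement 4.

Let $0<\xi<\xi_*$, and for the linearly polarized vortex assume $(\sigma,\lambda)\in\mathcal F_\mu$. All four eigenvalues (15) now have negative real parts. Outside a small disc, Lemmas 1 and 6 bound the resolvent of $\mathcal M$ uniformly on $\operatorname{Re}\Lambda\ge0$ at $\eta=0$. The bound persists, since $\mathcal M$ changes by a bounded operator of norm $O(\eta)$.

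The Gearhart–Prüss theorem [15] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on the right half-plane. It applies on the spectral complement of $\ker\mathcal M$. The decay also holds in the graph norm of $\mathcal M$, which is that of $H^2\times L^2$. On this space the nonlinearity is smooth, because $H^2(\mathbb R^2)$ is an algebra.

The kernel of $\mathcal M$ is the tangent space of $\mathcal O$. By the implicit function theorem, a state at small distance $d$ from $\mathcal O$ equals, after a symmetry transformation, the soliton plus a vector of norm at most $Cd$ in the decaying subspace. After a time $t_0$, its distance from $\mathcal O$ is at most

$$
C'e^{-ct_0}d+C(t_0)d^2 .
$$

This is at most $d/2$ if $t_0$ is large and $d$ is small. On iterating, the successive symmetry corrections are bounded by a geometric series. The solution therefore converges exponentially to a point of $\mathcal O$.

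For the non-lasing state, apply Lemma 1 with $\mathcal V=0$. Zero also belongs to the resolvent set, since $\mu>1$. The same argument then gives stability.

By (4), $\kappa-\sigma=\eta g+O(\eta^2)>0$, and $\eta\mu<\kappa$ for small $\eta$. This completes statements 1 and 2.

Finally, (4) and $\partial_\Omega g=\gamma_1+O(\eta)$ give

$$
\det\frac{\partial(\kappa,\omega_f)}{\partial(\Omega,\Theta)}=\eta\big[2\sigma\xi-(\sigma+\lambda)\gamma_1\big]+O(\eta^2)\ne0 . \tag{17}
$$

Every nearby set of laser parameters is thus attained by a nearby soliton. Its linearization differs by a small bounded operator, and its four zero modes persist by symmetry. The resolvent bounds and the stability argument carry over, which proves statement 3. ∎

### 4.4 Interpretation

Three effects cooperate. Strong saturation makes the waveguide stiff against deformations with three or more lobes. The filter damps the remaining oscillations. Gain saturation damps the slow changes of power and helicity.

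The two edges of the window arise from the opposite signs of $M_{1,2}$ and $M_{3,4}$. Motion shifts the soliton to the blue, so drift is suppressed only on the blue side of the filter. On that side, an increase in power shifts the soliton towards the filter peak and is reinforced. Gain saturation must outweigh this effect.

By (17), the zero of $\Lambda_1$ coincides to leading order with the condition for a turning point of the branch. This agrees with the scalar computations of Ref. [5], where stable solitons lie between a drift instability and a saddle-node point.

The two kinds of vortex place different demands on the filter. The vector vortex can be stabilized for any $\sigma$ and $\lambda$. The linearly polarized vortex also needs its two-lobe instability to be removed, which is possible because that instability is oscillatory.

The theorem has limits. The thresholds for $\mu$, $\delta$ and $\eta$ are not explicit, and $\eta$ is chosen after $\delta$. The gain is weak, so the feedback nearly compensates the cavity loss. The result therefore does not establish stability at the value $\alpha\approx5$ used in Ref. [9]. Carrier dynamics, feedback delay, anisotropy and disorder are absent from (1).

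## 5 Conclusions and Outlook

We have proved that a homogeneous laser model with passive frequency-selective feedback supports stable radial, spiral, azimuthal and hyperbolic vortex solitons. On an open set of parameters they coexist with stable linearly polarized vortices of the same intensity profile and with the stable non-lasing state. The coexistence of these states, reported in Ref. [9], thus requires neither defects nor anisotropy.

In the isotropic model the angle $\theta_0$ is neutral, and the cylindrical and hyperbolic families are equally stable. The attracting orbits found here give a starting point for calculating which of them a weak anisotropy selects. Extending the proof to moderate $\alpha$ and slow carriers remains open.

## References

1. W. J. Firth, D. V. Skryabin, Phys. Rev. Lett. **79**, 2450 (1997).
2. M. S. Bigelow, Q.-H. Park, R. W. Boyd, Phys. Rev. E **66**, 046631 (2002).
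3. A. S. Desyatnikov, D. Mihalache, D. Mazilu, B. A. Malomed, F. Lederer, Phys. Lett. A **364**, 231 (2007).
4. P. V. Paulau, D. Gomila, P. Colet, N. A. Loiko, N. N. Rosanov, T. Ackemann, W. J. Firth, Opt. Express **18**, 8859 (2010).
5. P. V. Paulau, D. Gomila, P. Colet, B. A. Malomed, W. J. Firth, Phys. Rev. E **84**, 036213 (2011); arXiv:1102.1595.
6. F. Prati, G. Tissoni, M. San Miguel, N. B. Abraham, Opt. Commun. **143**, 133 (1997).
7. T. Mayteevarunyoo, B. A. Malomed, D. V. Skryabin, New J. Phys. **20**, 113019 (2018); arXiv:1810.12208.
8. J. Jimenez-Garcia, P. Rodriguez, T. Guillet, T. Ackemann, Phys. Rev. Lett. **119**, 113902 (2017).
9. T. Ackemann, T. Guillet, H. Pulham, G.-L. Oppo, *Vector vortex solitons and soliton control in vertical-cavity surface-emitting lasers*, arXiv:2106.05226 (2021).
10. M. San Miguel, Q. Feng, J. V. Moloney, Phys. Rev. A **52**, 1728 (1995).
11. K. Pyragas, V. Pyragas, I. Z. Kiss, J. L. Hudson, Phys. Rev. E **70**, 026215 (2004).
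12. S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).
13. N. G. Vakhitov, A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
14. R. Kollár, P. D. Miller, SIAM Rev. **56**, 73 (2014).
15. J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
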